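\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\pp}{\mathbf p}
\newcommand{\rr}{\mathbf r}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\HD}{\dim_H}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Supp}{Supp}

\title[A short proof of a dimension bound on quadratic hypersurfaces]{A short proof of the dimension bound for very well intrinsically approximable subsets of quadratic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

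\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of L. Fishman, K. Merrill, and D. Simmons ('18), which bounds the Hausdorff dimension of sets of very well intrinsically approximable points in a fractal subset of a quadratic hypersurface. Building on ideas of A. Pollington and S. Velani ('05) and of D. Kleinbock and N. de Saxc\'e ('18), we replace all estimates for neighborhoods of curved sets by one application of Taylor's formula. For exponents greater than $2$, the same argument sharpens the bound.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem in Diophantine approximation is to measure the set $W_c$ of points $\xx\in\R^d$ such that, for some $c'>c$, the inequality $\|\xx-\pp/q\|<q^{-c'}$ has infinitely many rational solutions.\footnote{Rational points $\pp/q$ are in lowest terms with $q\geq1$, and $\|\cdot\|$ is the max norm.} By Dirichlet's theorem, $W_c$ contains every irrational point when $c<1+1/d$. For larger $c$, Jarn\'ik showed that its Hausdorff dimension is $\HD(W_c)=(d+1)/c$. Following work of D. Kleinbock, E. Lindenstrauss, and B. Weiss \cite{KLW}, A. Pollington and S. Velani \cite[Corollary 2]{PV} found an upper bound that holds on fractals. If $\mu$ is absolutely $\alpha$-friendly and Ahlfors $\delta$-regular (these terms are recalled in \S\ref{sectiondefinitions}), then
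\[
\HD(W_c\cap\Supp(\mu))\leq\delta-\alpha\left(1-\frac{1+1/d}{c}\right)\qquad(c\geq 1+1/d).
\]

In \emph{intrinsic} approximation, both the point and its approximants lie on a given variety. Let $d\geq2$, let $P:\R^d\to\R$ be a polynomial of degree two with integer coefficients, and put
\[
Z=\{\zz\in\R^d:P(\zz)=0\},\qquad Z_\reg=\{\zz\in Z:\nabla P(\zz)\neq\mathbf 0\}.
\]
We assume throughout that $Z$ contains no rational affine hyperplane, or equivalently that $P$ is irreducible over $\Q$. This assumption is necessary (Remark \ref{remarkconventions}), and it allows singular quadrics such as cones and cylinders. For $\zz\in Z$, let $\omega_Z(\zz)$ be the supremum of those $c>0$ such that, for some $C>0$, infinitely many $\pp/q\in Z\cap\Q^d$ satisfy $\|\zz-\pp/q\|\leq Cq^{-c}$. Set
\[
W_{c,Z}=\{\zz\in Z:\omega_Z(\zz)>c\}.
\]
Analogues of the theorems of Dirichlet and Jarn\'ik in this setting were established in \cite{FKMS}, with $1$ as the critical exponent. The analogue of the Pollington--Velani bound is due to L. Fishman, K. Merrill, and D. Simmons.

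\begin{theorem}[{\cite[Theorem 1.2]{FMS}}]
\label{theoremFMS}
Suppose that $\mu$ is an absolutely $\alpha$-friendly, Ahlfors $\delta$-regular measure on $\R^{d-1}$, and that $\Psi:U\to Z_\reg$ is a local coordinate chart whose open domain $U\subset\R^{d-1}$ contains $\Supp(\mu)$. Then the pushforward $\nu=\Psi[\mu]$ satisfies
\begin{equation}
\label{FMSbound}
\HD(W_{c,Z}\cap\Supp(\nu))\leq\delta-\alpha\left(1-\frac1c\right)\qquad\text{for all }c\geq1.
\end{equation}
\end{theorem}

The difficulty in this theorem is that $\mu$ is assumed to decay only near hyperplanes, whereas in the chart the rational points accumulate along curved sets. Most of \cite{FMS} is devoted to this point. An iteration over scales gives decay near graphs with any exponent $\beta<\alpha$. This is used first to change the chart, and then, after a decomposition according to curvature, to obtain uniform decay near quadrics.

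The closest later work is that of D. Kleinbock and N. de Saxc\'e \cite{KS}. They show that nearby rational points of small height span a subspace contained in the quadric. From this they obtain a short proof of \eqref{FMSbound} for Ahlfors regular measures \emph{on the quadric} that are assumed to decay near such subspaces \cite[\S4.2]{KS}. To recover Theorem \ref{theoremFMS} from their result, one must verify this assumption for $\Psi[\mu]$, with exponents tending to $\alpha$. The preimage of a subspace under $\Psi$ is generally curved, so this again calls for a decay estimate of the kind proved in \cite{FMS}.

We show that no such estimate is needed. Doing without it also gives a better bound.

\begin{theorem}
\label{maintheorem}
Under the hypotheses of Theorem \ref{theoremFMS}, for all $c\geq1$ we have
\begin{equation}
\label{main}
\HD(W_{c,Z}\cap\Supp(\nu))\leq\frac{\alpha+(\delta-\alpha)\min(c,2)}{c}.
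\end{equation}
\end{theorem}

The right-hand side of \eqref{FMSbound} equals $(\alpha+(\delta-\alpha)c)/c$, and one always has $\alpha\leq\delta$ (see \S\ref{subsectionmeasures}). Hence Theorem \ref{maintheorem} implies Theorem \ref{theoremFMS}. The two bounds agree for $c\leq2$. For $c>2$ the new bound is $(2\delta-\alpha)/c$, which is strictly smaller unless $\alpha=\delta$.

\begin{remark}
\label{remarkconventions}
We spell out three points that are implicit in the statement in \cite{FMS}.
\begin{enumerate}
\item A chart is a $C^2$ diffeomorphism onto an open subset of $Z_\reg$. Two derivatives are also used in \cite[\S3.2]{FMS}.
\item We view $\nu$ as a measure on $\Psi(U)$, so that $\Supp(\nu)=\Psi(\Supp(\mu))$. When $\mu$ has compact support, as it does in \cite[\S3]{FMS}, this is also the support of $\nu$ in $\R^d$.
\item Polynomials that factor over $\Q$ must be excluded, because for them \eqref{FMSbound} is false. Indeed, $Z$ is then a union of rational hyperplanes, and Dirichlet's theorem in these hyperplanes gives $\omega_Z\geq1+1/(d-1)$ at every irrational point. So the left-hand side of \eqref{FMSbound} equals $\delta$ whenever $1<c<1+1/(d-1)$. The exclusion is used in \cite[\S3.3]{FMS}, where each hyperplane section of $Z$ is taken to be a hypersurface of that hyperplane.
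\end{enumerate}
\end{remark}

\section{Definitions}
\label{sectiondefinitions}

\begin{convention}
We put $k=d-1$. Balls are open, and $S^{(t)}=\bigcup_{\yy\in S}B(\yy,t)$. A set is \emph{$t$-separated} if distinct points of it are at distance at least $t$. We write $X\lesssim Y$, $Y\gtrsim X$, or $X=O(Y)$ for a bound up to a constant factor, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The constants may depend on $P$, $\Psi$, $\mu$, and the ball $V$ fixed in \S\ref{subsectionstrategy}, and on nothing else.
\end{convention}

\subsection{Absolutely friendly and Ahlfors regular measures}
\label{subsectionmeasures}
Let $\mu$ be a nonzero locally finite Borel measure on $\R^k$ with support $K$, and let $\alpha,\delta>0$. The measure is \emph{Ahlfors $\delta$-regular} if, for some $\rho_0\in(0,1]$,
\begin{equation}
\label{regular}
\mu(B(\xx,\rho))\asymp\rho^\delta\qquad(\xx\in K,\ 0<\rho\leq\rho_0).
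\end{equation}
It is \emph{absolutely $\alpha$-decaying} if, uniformly over affine hyperplanes $\LL\subset\R^k$ and $t>0$,
\begin{equation}
\label{decay}
\mu\big(B(\xx,\rho)\cap\LL^{(t)}\big)\lesssim(t/\rho)^\alpha\mu(B(\xx,\rho))\qquad(\xx\in K,\ 0<\rho\leq\rho_0).
\end{equation}
An \emph{absolutely $\alpha$-friendly} measure is one that is absolutely $\alpha$-decaying and doubling. Doubling follows from \eqref{regular}, so our hypotheses on $\mu$ amount to \eqref{regular} and \eqref{decay}.

These force $\alpha\leq\delta$. If $\LL$ passes through $\xx\in K$ and $t\leq\rho_0$, then $B(\xx,t)\subset B(\xx,\rho_0)\cap\LL^{(t)}$, and so $t^\delta\lesssim t^\alpha$ as $t\to0$.

\subsection{Hausdorff--Cantelli Lemma}
We use this standard lemma (see e.g.\ \cite{BD}) in the following form.

\begin{lemma}
\label{HC}
Let $s>0$. Suppose that $E_n\subset\R^k$ is covered by $N_n$ balls of radius $r_n$, where $r_n\to0$ and $\sum_nN_nr_n^s<\infty$. Then $\HD(\limsup_nE_n)\leq s$.
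\end{lemma}

Indeed, the balls with $n\geq m$ cover $\limsup_nE_n$, and the sum of the $s$th powers of their diameters tends to zero as $m\to\infty$.

\section{Proof of the Main Result}

\subsection{Strategy of the proof}
\label{subsectionstrategy}
Consider rational points with denominators up to about $1/\rho$ in a ball of radius $\rho$. Linearizing the chart on this ball causes an error of order $\rho^2$, so at all scales above $\rho^2$ the curvature can be ignored. At scales below $\rho^2$ no geometry is needed, because a ball of radius $\rho^2$ contains only boundedly many of these rational points. The observation that these two thresholds coincide is the new point of the proof.

The separate ingredients are known. The first half of the proof of Lemma \ref{lemmaflat} reproves the simplex lemma of \cite[Lemma 3.1]{KS}. That lemma is proved there using a diagonal flow, but \cite[Remark 3.3]{KS} points out that a direct computation is possible and carries it out for spheres. The Taylor estimate in the second half is a version of the step that is iterated in \cite[\S3.2]{FMS}. Lemma \ref{lemmacover} is the packing argument of \cite{PV}, with an integration in place of one of its two nested covers. On the real line, the spacing of rationals was combined with decay of measures in \cite{Weiss}.

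We begin by localizing. Fix a ball $V$ with $\overline V\subset U$, put $K=\Supp(\mu)$, and let
\[
E=V\cap K\cap\Psi^{-1}(W_{c,Z}).
\]
On the compact convex set $\overline V$, the map $\Psi$ is bi-Lipschitz, $\Psi''$ is bounded, and the injective matrices $J=\Psi'(\vv)$ have uniformly bounded left inverses $(J^{\mathsf T}J)^{-1}J^{\mathsf T}$. Countably many such balls cover $U$, so it suffices to bound $\HD(E)$ by the right-hand side of \eqref{main}.

For $\rho>0$, define
\[
R_\rho=\{\uu\in V:\Psi(\uu)=\pp/q\in\Q^d\text{ with }q\leq\kappa/\rho\},
\]
where $\kappa=\kappa(P,\Psi,V)>0$ is the constant chosen in the next lemma. Distinct rational points with denominators $q,q'$ are at distance at least $1/(qq')$. Since $\Psi$ is injective and Lipschitz on $V$, it follows that
\begin{equation}
\label{separation}
\|\uu-\vv\|\gtrsim\rho^2\qquad\text{for all distinct }\uu,\vv\in R_\rho.
\end{equation}

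\subsection{Rational points in a coordinate chart}

\begin{lemma}
\label{lemmaflat}
There are constants $\kappa,C>0$ such that for all $\xx\in\R^k$ and $\rho>0$, some affine hyperplane $\LL\subset\R^k$ satisfies
\[
R_\rho\cap B(\xx,2\rho)\subset\LL^{(C\rho^2)}.
\]
\end{lemma}

\begin{proof}
Let $S=R_\rho\cap B(\xx,2\rho)$, which we may assume is nonempty. For $\zz\in\R^d$ write $\hat\zz=(\zz,1)$. Let $b$ be the symmetric bilinear form on $\R^{d+1}$ with $b(\hat\zz,\hat\zz)=2P(\zz)$; its coefficients are integers. If $\rr=\pp/q$ and $\rr'=\pp'/q'$ belong to $\Psi(S)$, then $qq'b(\hat\rr,\hat\rr')$ is an integer. Since $P(\rr)=P(\rr')=0$,
\[
|qq'b(\hat\rr,\hat\rr')|=\tfrac12qq'\,|b(\hat\rr-\hat\rr',\hat\rr-\hat\rr')|\lesssim(\kappa/\rho)^2\rho^2=\kappa^2,
\]
with an implied constant independent of $\kappa$. Fix $\kappa$ so small that this integer must be zero. By bilinearity, $P$ then vanishes on the affine span $\MM$ of $\Psi(S)$. Thus $\MM$ is a rational affine subspace contained in $Z$, and so $\dim\MM\leq d-2=k-1$.

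Now fix $\vv\in S$, and let $T$ be the left inverse of $\Psi'(\vv)$ given above. By Taylor's formula,
\[
\uu=\vv+T[\Psi(\uu)-\Psi(\vv)]+O(\rho^2)\qquad(\uu\in S).
\]
The affine subspace $\vv+T[\MM-\Psi(\vv)]$ of $\R^k$ has dimension at most $k-1$. Any hyperplane $\LL$ containing it has the required property.
\end{proof}

\subsection{Covering neighborhoods of rational points}

\begin{lemma}
\label{lemmacover}
If $0<\rho\leq\rho_0/2$ and $\rho^2\leq t\leq\rho$, then $K\cap R_\rho^{(t)}$ can be covered by $O(\rho^{-\alpha}t^{\alpha-\delta})$ balls of radius $t$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal $t$-separated subset of $K\cap R_\rho^{(t)}$. The balls of radius $t$ centered on $A$ cover this set, so we need to bound $\#A$.

Fix $\xx\in K$, and let $\LL$ be given by Lemma \ref{lemmaflat}. Each $\yy\in A\cap B(\xx,\rho)$ is within $t$ of a point of $R_\rho\cap B(\xx,2\rho)$. Since $\rho^2\leq t\leq\rho$, the disjoint balls $B(\yy,t/2)$ around these points $\yy$ all lie in $B(\xx,2\rho)\cap\LL^{((C+2)t)}$. By \eqref{regular} and \eqref{decay},
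\[
t^\delta\,\#\big(A\cap B(\xx,\rho)\big)\lesssim\mu\big(B(\xx,2\rho)\cap\LL^{((C+2)t)}\big)\lesssim(t/\rho)^\alpha\rho^\delta.
\]
The left-hand side vanishes for $\xx$ outside the fixed bounded set $V^{(1)}$, which has finite measure. Integrating over $\xx$ therefore gives
\[
\rho^\delta\,\#A\asymp\sum_{\yy\in A}\mu(B(\yy,\rho))=\int\#\big(A\cap B(\xx,\rho)\big)\,d\mu(\xx)\lesssim\rho^{\delta-\alpha}t^{\alpha-\delta}.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}
Fix $c\geq1$, and put
\[
\sigma=\alpha+(\delta-\alpha)\min(c,2),\qquad\rho_n=2^{-n}\rho_0,\qquad E_n=K\cap R_{\rho_n}^{(\rho_n^c)}\qquad(n\geq1).
\]

We first check that $E\subset\limsup_nE_n$. Let $\xx\in E$. Since $\omega_Z(\Psi(\xx))>c$, there is a sequence of rational points $\pp/q\in Z$ with $q\to\infty$ and $\|\Psi(\xx)-\pp/q\|=o(q^{-c})$. The set $\Psi(V)$ is open in $Z$, so for large $q$ we have $\pp/q=\Psi(\uu)$ with $\uu\in V$. Choose $n$ with $\kappa/(2\rho_n)<q\leq\kappa/\rho_n$. Then $\uu\in R_{\rho_n}$, and $\|\xx-\uu\|=o(\rho_n^c)$ because $\Psi$ is bi-Lipschitz on $V$. Hence $\xx\in E_n$ for infinitely many $n$.

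Next we show that $E_n$ is covered by $O(\rho_n^{-\sigma})$ balls of radius $\rho_n^c$. If $c\leq2$, this is Lemma \ref{lemmacover} with $t=\rho_n^c$. If $c>2$, the same lemma with $t=\rho_n^2$ covers $E_n$ by $O(\rho_n^{-\sigma})$ balls $B(\yy,\rho_n^2)$. Each set $E_n\cap B(\yy,\rho_n^2)$ is in turn covered by the balls $B(\uu,\rho_n^c)$ with $\uu\in R_{\rho_n}\cap B(\yy,2\rho_n^2)$, and by \eqref{separation} there are only $O(1)$ such points $\uu$.

Finally, $\sum_n\rho_n^{cs-\sigma}$ converges for every $s>\sigma/c$. Lemma \ref{HC} gives $\HD(E)\leq\sigma/c$, which proves Theorem \ref{maintheorem}, and with it Theorem \ref{theoremFMS}.\qed

\begin{thebibliography}{9}

\bibitem{BD}
V. I. Bernik and M. M. Dodson, \emph{Metric Diophantine approximation on manifolds}, Cambridge Tracts in Mathematics, vol. 137, Cambridge University Press, 1999.

\bibitem{FKMS}
L. Fishman, D. Kleinbock, K. Merrill, and D. Simmons, \emph{Intrinsic Diophantine approximation on quadric hypersurfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 1045--1101; arXiv:1405.7650.

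\bibitem{FMS}
L. Fishman, K. Merrill, and D. Simmons, \emph{Hausdorff dimensions of very well intrinsically approximable subsets of quadratic hypersurfaces}, Selecta Math. (N.S.) \textbf{24} (2018), 3875--3888. Numbering refers to arXiv:1502.07648.

\bibitem{KLW}
D. Kleinbock, E. Lindenstrauss, and B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem{KS}
D. Kleinbock and N. de Saxc\'e, \emph{Rational approximation on quadrics: a simplex lemma and its consequences}, Enseign. Math. (2) \textbf{64} (2018), 459--476. Numbering refers to arXiv:1808.07070.

\bibitem{PV}
A. Pollington and S. Velani, \emph{Metric Diophantine approximation and ``absolutely friendly'' measures}, Selecta Math. (N.S.) \textbf{11} (2005), 297--307.

\bibitem{Weiss}
B. Weiss, \emph{Almost no points on a Cantor set are very well approximable}, Proc. R. Soc. Lond. A \textbf{457} (2001), 949--952.

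\end{thebibliography}

\end{document}
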